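# On sets with polynomial volume: geometric structure and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact set $S\subset\mathbb R^d$ has positive polynomial reach when the volume of its $r$-parallel set is a polynomial for small $r$. Cholaquidis, Cuevas and Moreno showed that the coefficients, which include the volume and the boundary measure, can then be estimated from an inside sample at the rate $(\log n/n)^{1/d}$. They also pointed out the lack of a geometric description of these sets. We show that both the geometry and the statistics change between dimensions two and three. In the plane we give a necessary and sufficient geometric condition. It forces finite topology and some smoothness: the minimax rate for estimating the set is $n^{-4/7}$. For $d\ge3$ we prove that, modulo polynomials, every sufficiently regular function is a volume function. Hence every compact subanalytic set is a separated piece of a set of positive polynomial reach, and so is every compact set of box dimension less than $d-1$, after adding isolated points. This flexibility allows us to prove that the minimax rate for the boundary measure is exactly $n^{-1/d}$ in every dimension, even under uniform sampling. The least squares polynomial fit attains it.

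## 1. Introduction

Let $S\subset\mathbb R^d$, $d\ge2$, be compact and non-empty. Write $d_S(x)$ for the distance from $x$ to $S$, $B(S,r)=\{d_S\le r\}$ for the parallel set and $V(r)=V_S(r)=\mu(B(S,r))$ for its Lebesgue measure. The *polynomial reach* $\mathbf R(S)$ of Cholaquidis, Cuevas and Moreno (2023) is the supremum of those $R$ for which
$$V_S(r)=\theta_0+\theta_1r+\dots+\theta_dr^d,\qquad 0\le r\le R.\tag{1}$$
Here $\theta_0=\mu(S)$, and $\theta_1$ is the boundary measure (outer Minkowski content) of $S$. Sets of positive reach satisfy (1), by Federer (1959), and so do many sets with inward corners. Under (1), the boundary measure can be estimated by fitting a polynomial to the volume function of a sample, with no smoothing parameter.

*The purpose of this work*

Two basic questions arise: which sets satisfy (1), and how accurately can one estimate under (1) alone? We obtain the following answers.

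(a) A planar set satisfies (1) if and only if its complement has no narrow necks and the area added by its $r$-convex hull obeys an exact quadratic law (Theorem 1). No regularity is assumed.

(b) For $d\ge3$, condition (1) excludes almost no local behaviour. Any reasonably regular volume function can be completed to a polynomial by adding a distant set (Theorem 2 and Corollary 1).

(c) The minimax rate for $\theta_1$ is $n^{-1/d}$. For $d\ge3$ the same holds for each of $\theta_1,\dots,\theta_d$, and the exponent $1/d$ cannot be improved for $\theta_0$ either when the sampling density is unknown (Theorem 3).

(d) In the plane, the minimax rate for the set itself is $n^{-4/7}$ (Theorem 4). In particular, the area can be estimated faster than $n^{-1/2}$.

*Some notation and preliminary definitions*

The closed ball is denoted by $B(x,t)$, and $\omega_d=\mu(B(0,1))$. The set of points of $S$ nearest to $x$ is $\Pi(x)$. The *$r$-convex hull* $C_r(S)$ is the complement of the union of all open balls of radius $r$ that miss $S$. A *hole* of $S$ is a bounded component of $S^c$.

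Given an iid sample $\aleph_n=\{X_1,\dots,X_n\}$ from a distribution $P$ with support $S$, put $V_n(r)=\mu(B(\aleph_n,r))$. We take the lower bound for the polynomial reach as the unit of length. We consider two classes of distributions, both with $S\subset B(0,D)$ and $\mathbf R(S)\ge1$:

- $\mathcal P(D,\delta)$ consists of those that are *standard*, that is, $P(B(x,t))\ge\delta t^d$ for $x\in S$ and $t\le1$;
- $\mathcal Q(D,b)$ consists of those with a density lying between $1/b$ and $b$ on $S$.

The letters $c,C$ denote positive constants, which may change from line to line and never depend on $n$.

*Organization of this work*

Section 2 reviews earlier results. Sections 3 and 4 contain the geometric theorems, and Sections 5 and 6 the statistical ones. Section 7 lists what remains open. The technical lemmas are proved in Appendix A.

## 2. Some perspective and motivation

The related literature falls into three groups.

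A) *Sufficient conditions.* Examples of (1) beyond positive reach appear in Berrendero et al. (2014). Cholaquidis (2026) proves (1) for planar sets that are exactly conical near finitely many points and have long normal fibres elsewhere. That paper also gives a converse for one monotone family of fibres, when the rest of the set contributes a polynomial.

B) *Converse and inverse results.* Heveling, Hug and Last (2004) proved that $\mathbf R(S)=\infty$ implies convexity for $d=2$, but not for $d\ge3$. Crouzet and Czarnecki (2009) construct sets with non-polynomial behaviour of $V$ at zero, and Rataj and Winter (2023) prescribe the points where $V$ is not differentiable. In Theorem 2 the whole function is prescribed, up to a polynomial.

C) *Estimation.* The polynomial fit was proved consistent by Cuevas and Pateiro-López (2018). The rate $(\log n/n)^{1/d}$ is due to Cholaquidis, Cuevas and Moreno (2023). For smooth boundaries, the rate $(\log n/n)^{2/(d+1)}$ is attainable for $\theta_1$ (Aaron, Cholaquidis and Fraiman, 2022). We know of no earlier lower bound that separates (1) from the smooth case.

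The obstacle to such a bound is the following. A sample cannot detect the removal of one piece of diameter $\varepsilon\asymp n^{-1/d}$. Cutting off a vertex in this way changes $\theta_1$ by about $\varepsilon^{d-1}$, which suffices only for $d=2$. Roughening the boundary changes $\theta_1$ much more, but destroys (1). We will instead modify a set at many scales at once, so that the changes in $V$ add up exactly to $c\varepsilon r$.

## 3. A geometric description in the plane

**Definition 1.** Let $S\subset\mathbb R^2$. A point $x\notin S$ is *critical* if it belongs to the convex hull of $\Pi(x)$. It is a *peak* if it is interior to that hull, and a *neck* otherwise. We denote by $h(r)$ the number of holes of $S$ that contain an open disc of radius $r$.

Thus $x$ is a neck when $\Pi(x)$ lies in a closed half-circle centred at $x$ and contains both its ends.

**Theorem 1.** *Let $S\subset\mathbb R^2$ be compact and non-empty, and let $R>0$. Then $\mathbf R(S)\ge R$ if and only if*

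*(i) there is no neck with $d_S(x)<R$, and*

*(ii) there is a constant $\kappa$ such that $\mu(C_r(S)\setminus S)+\pi r^2h(r)=\kappa r^2$ for almost all $r\in(0,R)$.*

*In that case $S$ has a finite number $N$ of components, at mutual distances at least $2R$. It has at most $\kappa/\pi$ holes, and $\theta_2=\pi N-\kappa$.*

For example, for the unit disc with an open quadrant removed and $r<1$, the hull adds a region of area $(1-\pi/4)r^2$. This gives the known value $\theta_2=5\pi/4-1$.

*Proof.* We use three standard facts (Fu, 1985; Grove, 1993). First, for $x\notin S$,
$$\frac{d_S(x+ty)-d_S(x)}t\longrightarrow\min_{p\in\Pi(x)}\frac{\langle x-p,y\rangle}{d_S(x)}\qquad(t\downarrow0),\tag{2}$$
locally uniformly in $y$. Second, call $r>0$ *regular* if $\{d_S=r\}$ has no critical point. This level set is then a finite disjoint union of Lipschitz Jordan curves, and is the common boundary of $B(S,r)$ and $E_r=\{d_S\ge r\}$. Third, by the coarea formula, $V$ is locally absolutely continuous and $V'(r)$ is the length of $\{d_S=r\}$ for almost all $r$.

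*Step 1: (1) implies (i).* The function $d_S^2-|x|^2$ is concave and $|\nabla d_S|=1$ almost everywhere on $S^c$. Hence $\nu=1/d_S-\Delta d_S$ is a non-negative measure on $S^c$. For $\varphi\in C_c^\infty(0,R)$, integration by parts gives
$$\int\varphi(d_S)\,d\nu=\int\Big(\frac{\varphi(r)}r+\varphi'(r)\Big)V'(r)\,dr=\int\varphi(r)\frac{\theta_1}r\,dr.$$
So, for fixed $r_0\in(0,R)$ and small $s$, we have $\nu\{|d_S-r_0|<s\}\le Cs$.

Suppose that $x$ is a neck with $d_S(x)=r_0$. Choose axes so that $\Pi(x)-x$ contains $(0,\pm r_0)$ and lies in $\{y_1\le0\}$. On $\{y_1>0\}$ the limit in (2) equals $-|y_2|$. Taking Laplacians, the measures $t^{-1}\nu(x+t\,\cdot)$ converge there to twice the length measure on $\{y_2=0\}$. For $G=(1,2)\times(-\varepsilon,\varepsilon)$ this gives
$$\liminf_{t\downarrow 0} t^{-1}\nu(x+tG)\ge2.$$
But $|d_S-r_0|<2\varepsilon t$ on $x+tG$ for small $t$. Thus $2\le2C\varepsilon$ for every $\varepsilon>0$, a contradiction.

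In the rest of the proof we assume only (i).

*Step 2: topology.* Split $S$ into two disjoint non-empty compact sets, and let $p,q$ be a closest pair of points, one in each. Their midpoint has $\Pi=\{p,q\}$ and is a neck, so $|p-q|\ge2R$. Any two components of $S$ are separated by such a splitting. Hence $N<\infty$, and $B(S,r)$ has $N$ components for $r<R$.

Let $x$ be a peak. By (2), $d_S(y)\le d_S(x)-c|y-x|$ near $x$. For $p\in\Pi(y)$,
$$d_S(x)^2\le|x-p|^2=d_S(y)^2+2\langle y-p,x-y\rangle+|x-y|^2,$$
so $\langle y-p,x-y\rangle>0$ for $y\ne x$ close to $x$. Thus peaks are isolated critical points, and all but countably many $r<R$ are regular. By a partition of unity there is a smooth vector field on $\{0<d_S<R\}$ that equals $x-y$ near each peak $x$, and along which $d_S$ increases at a locally uniform positive rate away from the peaks.

Fix regular values $a<r<R$. In $\{a\le d_S\le r\}$, each trajectory either reaches the level $r$ or converges to a peak. Both conditions are open. A component meeting the level $r$ therefore contains no peak, and the flow identifies it with an annulus $\Gamma\times[a,r]$, where $\Gamma$ is one of the curves of $\{d_S=r\}$.

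In particular, any path in $S^c$ between two points of $E_r$ can be pushed into $E_r$. So each component of $S^c$ contains at most one component of $E_r$. It follows that $B(S,r)$ has Euler characteristic $N-h(r)$.

*Step 3: for regular $r<R$, the reach of $E_r$ is at least $r$.* Suppose that a point $z$, at distance $t<r$ from $E_r$, has two nearest points $x_1\neq x_2$ in $E_r$. The arc $L=[x_1,z]\cup[z,x_2]$ lies in $\{r-t\le d_S\le r\}$ and meets the level $r$ only at its ends. Take a regular $a<r-t$. Then $L$ cuts off from one of the annuli above a Jordan domain $G$, disjoint from $S$ and bounded by $L$ and an arc of $\{d_S=r\}$.

Let $y$ be interior to the latter arc and $p\in\Pi(y)$. The segment $[y,p]$ enters $G$, and must leave it at a point $m$ of some $[x_i,z]$. Since $x_i$ is a point of $E_r$ nearest to $m$,
$$r=|y-m|+|m-p|\ge|x_i-m|+|m-p|\ge|x_i-p|\ge r.$$
So $y$ and $x_i$ both lie on the ray from $p$ through $m$, at distance $r$ from $p$. This gives $y=x_i$, a contradiction.

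*Step 4: conclusion.* Apply the Steiner and Gauss–Bonnet formulas of Federer (1959) to the intersection of $E_r$ with a large disc, and discard the outer annulus. For almost all $r<R$ we get
$$\mu\{0<d_{E_r}<r\}=rV'(r)-\pi r^2(N-h(r)).$$
The complement of $C_r(S)$ is $\{d_{E_r}<r\}$. Therefore
$$\mu(C_r(S)\setminus S)+\pi r^2h(r)=V(r)-V(0)-rV'(r)+\pi Nr^2
=r^2\Big[\pi N-\frac{d}{dr}\,\frac{V(r)-V(0)}r\Big].$$
Thus (ii) holds exactly when $(V(r)-V(0))/r$ is affine with slope $\pi N-\kappa$. The bound on the number of holes follows by letting $r\to0$ in $h(r)\le\kappa/\pi$. ∎

The use of Steiner's formula on inner parallel sets in the absence of necks follows Leonardi, Neumayer and Saracco (2017), who worked with Jordan domains.

## 4. Higher dimensions: completing a volume function to a polynomial

**Definition 2.** Let $0<\gamma<1$. A function $f\in C[0,1]\cap C^1(0,1)$ is *$(\gamma,A)$-tame* if it is $C^3$ outside a set $Z\subset(0,1]$ and
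$$|f''(r)|+d_Z(r)|f'''(r)|\le Ar^{\gamma-1},\qquad r\notin Z.$$
Here $Z$ contains the points $2^{-k}$, $k\ge0$, and has at most $A$ points in each interval $[t/2,t]$.

A *profile with constant $A$* is a function $\phi\in C^1[0,\infty)$ that is constant on $[A,\infty)$, is $C^3$ outside a non-empty set $Z\subset[1/A,A]$ of at most $A$ points, and satisfies $|\phi|+|\phi''|+d_Z|\phi'''|\le A$ there.

Given $q\in(1,2]$, we write throughout
$$s_k=q^{-k},\qquad M_k=\lceil s_k^{1+\gamma-d}\rceil,\qquad k\ge0.$$
Summing a geometric series over the indices with $s_k\ge r/A$ gives the following rule.

(T) *A sum that contains, for each $k$, at most $AM_k$ terms $\pm s_k^d\phi(r/s_k)$, involving at most $A$ different profiles $\phi$ with constant $A$, is $(\gamma,C)$-tame. The constant $C$ depends only on $d,\gamma,q,A$.*

We also use the theorem of Comte, Lion and Rolin (2000): the volume $\phi(r)$ of the fibres of a bounded subanalytic family is a polynomial in globally subanalytic functions of $r$ and their logarithms. So $\phi$ is definable in an o-minimal structure (van den Dries and Miller, 1996). Outside a finite set $Z$ containing the ends of its domain, it is then $C^3$, with $\phi'''$ monotone and of constant sign on each remaining interval. This implies $d_Z|\phi'''|\le2\sup|\phi''|$, and gives a second rule.

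(P) *Such a function $\phi$ is a profile if $\phi'$ is Lipschitz and $\phi$ is polynomial near $0$ and constant for large $r$.*

### 4.1 Cavities

A *cavity with constant $A$* is an open set $U\subset B(0,A)$ such that $\mu(B(x,t)\setminus U)\ge t^d/A$ for all $x\notin U$ and $t>0$. Its inner volume function is
$$g_U(r)=\mu\{x:d_{U^c}(x)>r\}.$$
We will remove scaled cavities from a cube, as is done for fractal sprays (Lapidus and van Frankenhuijsen, 2006). The next four lemmas are proved in Appendix A.

**Lemma 1.** *For each $k\ge0$, let $U_{k,i}$ be at most $As_k^{1-d}$ cavities with constant $A$. Translates of the sets $s_kU_{k,i}$ can be removed from a cube $Q$ so that the remaining compact set $T$ satisfies*
$$V_T(r)=V_Q(r)-\sum_{k,i}s_k^d\,g_{U_{k,i}}(r/s_k)$$
*and*
$$\operatorname{diam}T\le C,\qquad\mu(T\cap B(x,t))\ge ct^d\quad(x\in T,\ t\le1).\tag{3}$$
*The cube, the translation attached to each index $(k,i)$, and the constants depend only on $d,q,A$.*

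**Lemma 2.** *There are $\varepsilon_0,L_0>0$ with the following property. Let $L=12$ if $d=2$, and $L\ge L_0$ if $d\ge3$. Let $0<z\le1$, and let $e$ be Lipschitz on $[0,z]$ with $|e(r)|+r|e'(r)|\le\varepsilon_0$. Then there is a cavity $\Omega(z,L,e)$, with constant depending only on $d$ and $L$, whose function $g$ is $C^1$, vanishes on $[z,\infty)$, and satisfies $g''=L(1+e)$ on $(0,z)$. Moreover,*
$$\mu\big(\Omega(1,L,e)\triangle\Omega(1,L,0)\big)\le C(d,L)\sup|e|.$$

**Lemma 3.** *Let $d\ge3$, $A\ge2$ and $J\ge J_0(d,A)$. Let $\{0,1\}\subset Z\subset[0,1]$ have at most $A$ points. Let $w$ be $C^1$ on $[0,1]\setminus Z$, with $1/A\le w\le A$ and $d_Z|w'|\le A$. Then there are at most $4A$ cavities, with constant depending only on $d,A,J$, whose functions $g$ are $C^1$, vanish on $[1,\infty)$, and satisfy $\sum g''=Jw$ on $(0,1)$ outside a finite set.*

These cavities have $g''\ge0$ in total, so their effects can only accumulate as $r\downarrow0$. The next one has, on average, the opposite sign.

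**Lemma 4.** *For $d\ge3$ and $0<\gamma<1$ there is a cavity $W$ such that $g_W$ is a profile vanishing on $[1,\infty)$, $g_W''$ has bounded variation, and*
$$\int_0^1t^{-\gamma}g_W''(t)\,dt<0.$$

### 4.2 The completion theorem

**Theorem 2.** *Let $d\ge3$ and let $f$ be $(\gamma,A)$-tame. There is a compact set $T\subset\mathbb R^d$ such that $V_T+f$ is a polynomial of degree at most $d$ on $[0,1]$. The set $T$ satisfies (3), with constants depending only on $d,\gamma,A$.*

*Proof.* Take $W$ from Lemma 4 and put
$$\Sigma(r)=\sum_{k\in\mathbb Z}(q^kr)^{1-\gamma}g_W''(q^kr).$$
Then $(\log q)\Sigma(r)$ is a Riemann sum, with mesh $\log q$, for the function $x\mapsto e^{(1-\gamma)x}g_W''(e^x)$. This function has bounded variation and negative integral. So we can fix $q\in(1,2]$ such that $\Sigma\le-c_1<0$ everywhere.

The function $G(r)=\sum_{k\ge0}M_ks_k^dg_W(r/s_k)$ is tame by (T). Since $\sum_{k\ge0}s_k^{d-2}$ and $\sum_{k<0}q^{k(1-\gamma)}$ are finite,
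$$G''(r)=r^{\gamma-1}\Sigma(r)+O(1).$$
Hence $C_1-G''(r)\ge c_1r^{\gamma-1}$ for some $C_1$. For all large integers $J$, the function
$$w=C_1-G''+f''/J$$
therefore satisfies $w\asymp r^{\gamma-1}$ and $d_Z|w'|\le Cr^{\gamma-1}$. Here $Z$ is the union of the exceptional sets of $G$ and $f$, and the constants do not depend on $J$.

Write $w=\sum_{k\ge0}w_k$, where
$$w_k=\begin{cases}c_2s_k^{\gamma-1}&\text{on }(0,s_{k+1}],\\ w-c_2\sum_{l<k}s_l^{\gamma-1}&\text{on }(s_{k+1},s_k],\\ 0&\text{on }(s_k,1].\end{cases}$$
For small $c_2$ we have $w_k\asymp s_k^{\gamma-1}\asymp M_ks_k^{d-2}$ on $(0,s_k)$. So the functions $t\mapsto w_k(s_kt)/(M_ks_k^{d-2})$ satisfy the hypotheses of Lemma 3, with a constant independent of $k$ and $J$. Fix $J$ large enough for that lemma.

At scale $s_k$, take $M_k$ copies of each of the resulting cavities and $JM_k$ copies of $W$. Let $T$ be given by Lemma 1. The function $V_Q-V_T$ is $C^1$ on $(0,1)$, and outside a discrete set its second derivative is
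$$JG''+Jw=JC_1+f''.$$
Thus $V_T+f$ differs from the polynomial $V_Q$ by a quadratic. ∎

**Corollary 1.** *Let $K\subset\mathbb R^d$ be compact and non-empty, with $d\ge3$.*

*(a) If $K$ is subanalytic, there is a set of positive polynomial reach that coincides with $K$ in a neighbourhood of $K$.*

*(b) If $K$ has upper box dimension less than $d-1$, there is a set $S$ with $\mathbf R(S)\ge1$ that, in a neighbourhood of $K$, consists of $K$ and isolated points.*

*Proof.* Volume functions add on $[0,1]$ for sets at distance greater than $2$. By Theorem 2, it suffices to obtain a tame volume function.

(a) By the theorem of Comte, Lion and Rolin and Puiseux expansion, $V_K(r)$ is, for small $r$, a polynomial in $\log r$ whose coefficients are convergent Laurent series in some $r^{1/p}$. Also
$$V_K(r)-V_K(0)\le\mu(B(\partial K,r))=O(r),$$
because $\partial K$ is subanalytic of dimension at most $d-1$ (Yomdin and Comte, 2004, Chapter 5). So, apart from a constant and a multiple of $r$, every term has exponent at least $1+1/p$. Differentiating term by term shows that a large dilate of $K$ has a tame volume function, with any $\gamma<1/p$.

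(b) Choose $\gamma$ with $\mu(B(K,t))=O(t^{1+\gamma})$. Put $L=3\sqrt d$ and
$$D_k=\{p\in2^{-k}\mathbb Z^d:L2^{-k}\le d_K(p)\le8L2^{-k}\},\qquad K'=K\cup\bigcup_{k\ge0}D_k.$$
Then $K'$ is compact, the added points are isolated, and $\#D_k\le C2^{k(d-1-\gamma)}$.

If $0<d_K(x)\le4L$, choose $k$ with $2L<2^kd_K(x)\le4L$. The nearest point of $2^{-k}\mathbb Z^d$ is in $D_k$, so $d_{K'}(x)\le d_K(x)/12$. If $d_K(x)>4L$, apply this at the point at distance $4L$ from $K$ on a shortest segment from $x$ to $K$. It shows that the points $p\in K'$ nearest to $x$ have $d_K(p)\ge3L$.

So the Voronoi cells of the added points cover $K^c$. If $p\in D_k$ and $d_K(p)<3L$, the cell of $p$ lies in $B(p,d_K(p)/11)$. It is determined by the points of $K'$ in $B(p,d_K(p)/5)$, and these belong to $2^{-k-3}\mathbb Z^d$. Hence it has the form $p+2^{-k}\Lambda$, where $\Lambda$ ranges over a finite set of polytopes. Each of the finitely many other cells agrees with a polytope inside $B(p,1)$.

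By (T), it remains to check that $\phi(r)=\mu(B(0,r)\cap\Lambda)$ is a profile when $0$ is interior to the polytope $\Lambda$. Let $h_F$ be the distance from $0$ to the hyperplane of a facet $F$. The divergence theorem gives
$$r\phi'(r)=d\,\phi(r)-\sum_Fh_F\,\mathcal H^{d-1}(F\cap B(0,r)).$$
The increments of the last measure are bounded by those of $\omega_{d-1}(r^2-h_F^2)_+^{(d-1)/2}$, which is locally Lipschitz since $d\ge3$. Near $0$ we have $\phi=\omega_dr^d$. So (P) applies. ∎

**Remark 1.** The threshold $d-1$ in (b) cannot be raised, since the conclusion implies $\mu(B(K,r))=O(r)$ whenever $\mu(K)=0$. By Theorem 1, both statements fail in the plane. Two tangent discs violate (ii), and a Cantor set has too many components.

## 5. Estimation of the polynomial coefficients: optimal rates

We need one more lemma, proved in Appendix A. It says that a change of volume $O(\eta^d)$ can produce a prescribed change of order $\eta$ in the volume function. Put $I=[0.85,0.95]$.

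**Lemma 5.** *Let $\psi$ be a smooth function supported in $I$, with sufficiently small $C^2$ norm, and let $\ell\ge1$. For all small $\eta>0$ there are cavities $U_0\subset U_1$ and $U_0'\subset U_1'$ such that*
$$\mu(U_1\setminus U_0)+\mu(U_1'\setminus U_0')\le C\eta^d,\qquad g_{U_1}-g_{U_0}-g_{U_1'}+g_{U_0'}=\eta\psi-e,$$
*where $e$ is smooth, vanishes on $[0.97,\infty)$ and satisfies $\|e\|_{C^3}\le C\eta^{\ell+1}$. The four functions $g$ are profiles. All constants, including those of the cavities and profiles, are independent of $\eta$.*

Let $\sum_j\theta_{jn}r^j$ be the polynomial of degree at most $d$ closest to $V_n$ in $L^2[1/2,1]$. This is the estimator of Cuevas and Pateiro-López (2018), used on an interval away from zero.

**Theorem 3.** *(a) For all $d\ge2$, $D$, $\delta$ and $0\le j\le d$,*
$$\sup_{P\in\mathcal P(D,\delta)}\mathbb E|\theta_{jn}-\theta_j|\le Cn^{-1/d}.$$

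*(b) Let $d\ge3$ and $1\le j\le d$, or let $d=2$ and $j=1$. There are $D,\delta,c>0$, depending only on $d$, such that for all large $n$*
$$\inf_{\hat\theta}\ \sup_{P\in\mathcal P(D,\delta),\ P\text{ uniform}}\mathbb E|\hat\theta-\theta_j|\ge cn^{-1/d}.$$

*(c) Let $d\ge3$ and $\alpha>1/d$. There are $D,\delta,b,c>0$, depending only on $d$ and $\alpha$, such that for all large $n$*
$$\inf_{\hat\theta}\ \sup_{P\in\mathcal P(D,\delta)\cap\mathcal Q(D,b)}\mathbb E|\hat\theta-\theta_0|\ge cn^{-\alpha}.$$

*The infima are over all estimators.*

*Proof of (a).* The polynomial $V$ is bounded on $[0,1]$ in terms of $d$ and $D$, hence so is $V'$. If $d_S(x)=t<r\le1$, then $P(B(x,r))\ge\delta(r-t)^d$. So, for $1/2\le r\le1$,
$$\mathbb E|V(r)-V_n(r)|=\int_{B(S,r)}\big(1-P(B(x,r))\big)^n dx\le V(0)e^{-n\delta r^d}+\int_0^re^{-n\delta(r-t)^d}V'(t)\,dt\le Cn^{-1/d}.$$
Finally, $\theta_{jn}-\theta_j=\int_{1/2}^1(V_n-V)p_j$ for a fixed polynomial $p_j$.

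*A construction common to (b) and (c).* Let $d\ge3$ and $q=1.05$. Take a smooth $\chi$ equal to $1$ on $[0,0.9]$ and to $0$ on $[0.95,\infty)$. The function
$$\psi(r)=c_1r^j\big(\chi(r)-\chi(qr)\big)$$
is supported in $I$. Fix $c_1>0$ small enough for Lemma 5. Given $\gamma$, $\ell$, $\varepsilon$ and an integer $K$, to be chosen below, put
$$\eta_k=\frac{\varepsilon s_k^{j-d}}{M_k}\le\varepsilon s_k^{j-1-\gamma},\qquad0\le k\le K.$$
For $k<K$, let $U_{0k},U_{1k},U_{0k}',U_{1k}',e_k$ be given by Lemma 5 with $\eta=\eta_k$. Put $e_K(r)=c_1\eta_Kr^j\chi(r)$. The sum below telescopes:
$$\sum_{k<K}M_ks_k^d\,\eta_k\psi(r/s_k)+M_Ks_K^d\,e_K(r/s_K)=c_1\varepsilon r^j,\qquad0\le r\le0.9.\tag{4}$$

In both applications $\max_k\eta_k\to0$. So Lemma 2 provides cavities $\Omega_k=\Omega(1,L_0,e_k''/L_0)$ and $\Omega=\Omega(1,L_0,0)$. Their functions $g$ are profiles with a common constant, and
$$g_{\Omega_k}-g_\Omega=e_k,\qquad\mu(\Omega_k\triangle\Omega)\le C\|e_k\|_{C^3}.$$

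*Proof of (b).* Let $\varepsilon=c_0n^{-1/d}$. It suffices to find sets $S,S'$ that satisfy (3), have polynomial reach at least $1$, and fulfil
$$\mu(S\triangle S')\le C\varepsilon^d,\qquad|\theta_j(S)-\theta_j(S')|\ge c\varepsilon,\tag{5}$$
with constants independent of $\varepsilon$. Indeed, for small $c_0$ the laws of the two uniform samples are then at total variation distance at most $1/2$, and Le Cam's two-point bound applies (Tsybakov, 2009, Chapter 2). For $d=2$, take a square and the same square with a corner of size $\varepsilon$ cut off.

For $d\ge3$, take $\gamma=1/(2d)$, $\ell=2d$, and $K$ with $s_K\asymp\varepsilon^{d-1}$. Since $j\ge1$, we have $\eta_k\le\varepsilon s_k^{-\gamma}\le C\varepsilon^{1/2}$. Use Lemma 1 to build two sets $S_1$ and $S_1'$. At scale $s_k$, remove $M_k$ copies of each cavity listed below, with corresponding cavities in the same positions.

| | $k<K$ | $k=K$ |
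|---|---|---|
| $S_1$ | $U_{1k},\ U_{0k}',\ \Omega_k$ | $\Omega_K$ |
| $S_1'$ | $U_{0k},\ U_{1k}',\ \Omega$ | $\Omega$ |

By Lemma 5 and (4), $V_{S_1'}-V_{S_1}=c_1\varepsilon r^j$ on $[0,0.9]$. Moreover,
$$\begin{aligned}\mu(S_1\triangle S_1')&\le C\sum_{k<K}M_ks_k^d(\eta_k^d+\eta_k^{2d+1})+CM_Ks_K^d\eta_K\\
&\le C\varepsilon^d\sum_{k\ge0}s_k^{1-(d-1)\gamma}+C\varepsilon s_K\le C\varepsilon^d.\end{aligned}$$

By (T), $V_{S_1}$ is tame with constants independent of $\varepsilon$. Let $T$ be given by Theorem 2 for $f=V_{S_1}$, and place it at distance $3$ from the cube containing $S_1$ and $S_1'$. Then both $S_1\cup T$ and $S_1'\cup T$ have polynomial reach at least $0.9$. Dilating them by $10/9$ gives (5).

*Proof of (c).* We use a parity version of the moment-matching method known from support size estimation (see Wu and Yang, 2019). Take $j=0$ and $\gamma\in(0,1)$ with $(1+\gamma)(1+2\gamma)\le\alpha d$. Choose $K$ and $\varepsilon$ by
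$$s_K\asymp n^{-(1+\gamma)/d},\qquad\varepsilon=s_K^{1+2\gamma}.$$
Then $\varepsilon\ge cn^{-\alpha}$, $\eta_k\le s_K^\gamma$ and $\eta_ks_k\le s_K$. Fix $m>2/\gamma$, and fix $\ell$ so large that
$$\sum_{k<K}M_ks_k^d\eta_k^{\ell+1}\le K\varepsilon s_K^{\gamma\ell}=o(1/n).\tag{6}$$

At each scale $s_k$, $k\le K$, reserve $M_k$ *blocks* of $2^m$ positions, indexed by $\tau\in\{0,1\}^m$. Call $\tau$ even or odd according to the parity of $\sum_i\tau_i$. To each position attach a small and a large cavity:

| | $k<K$ | $k=K$ |
|---|---|---|
| $\tau$ even | $U_{0k}\subset U_{1k}$ | $\emptyset\subset\Omega_K$ |
| $\tau$ odd | $U_{0k}'\subset U_{1k}'$ | $\emptyset\subset\Omega$ |

Each block independently receives a label $\zeta\in\{0,1\}^m$. The label is uniform among even vectors under $H_0$, and among odd vectors under $H_1$. Remove the large cavity at the position $\tau=\zeta$ and the small one at the other positions. For each $k<K$, remove in addition $M_k$ copies of $\Omega_k$ under $H_0$, or of $\Omega$ under $H_1$.

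Under each hypothesis the volume function is not random. By (4), the two functions differ by $c_1\varepsilon$ on $[0,0.9]$. As in (b), a single set $T$ completes both to polynomials.

Call *gap* the difference between the large and the small cavity at a position. Each gap has volume at most $Cs_K^d$. Let the sampling density be proportional to $\#\{i:\tau_i\ne\zeta_i\}$ on the gap at $\tau$, and to $1$ on the rest of the set. On the set, these weights lie between $1$ and $m$. After dilation by $10/9$, all these distributions belong to a fixed class $\mathcal P(D,\delta)\cap\mathcal Q(D,b)$.

By (6), replacing the additional cavities $\Omega_k$ by $\Omega$ changes the law of the sample by $o(1)$ in total variation. After this replacement, each distribution is a mixture of one fixed component and $m$ components per block. The $i$th component of a block is uniform on the gaps with $\tau_i\ne\zeta_i$, so it depends on $\zeta_i$ only. Half of these gaps are even. Its weight is therefore independent of $\zeta$, and it is at most $Cs_K^d$.

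Draw first the components from which the $n$ observations come. Any $m-1$ coordinates of a label are independent and uniform under both hypotheses. So the conditional laws of the sample agree, unless all $m$ components of some block are drawn. There are at most $Cn^2$ blocks, and this event has probability at most
$$Cn^2(Cns_K^d)^m\le Cn^{2-\gamma m}\to0.$$
Le Cam's bound for the two mixtures gives a risk of at least $c\varepsilon$. ∎

## 6. Estimation of planar sets

Theorem 1 bounds the bias of the $r$-convex hull. As a consequence, Theorem 3(c) has no planar counterpart.

**Theorem 4.** *Let $d=2$ and $r=n^{-2/7}$. For all $D$ and $b$,*
$$\sup_{P\in\mathcal Q(D,b)}\mathbb E\,\mu\big(C_r(\aleph_n)\triangle S\big)\le Cn^{-4/7}.$$
*If $D$ and $b$ are large enough, every set estimator has maximal risk at least $cn^{-4/7}$ over the uniform distributions in $\mathcal Q(D,b)$.*

This is the rate associated with boundaries of Hölder smoothness $4/3$ (Mammen and Tsybakov, 1995), although our sets may have corners.

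*Proof. Upper bound.* The numbers $N$ and $\theta_2$ of Theorem 1 are bounded in terms of $D$. Since $C_r(S)$ increases with $r$, we get $\mu(C_r(\aleph_n)\setminus S)\le\kappa r^2\le Cr^2$. It remains to prove that
$$\mathbb E\,P\big(S\setminus C_r(\aleph_n)\big)\le Cr^{-1/3}n^{-2/3}.\tag{7}$$
Under rolling conditions, (7) is due to Pateiro-López and Rodríguez-Casal (2013).

In a sample of size $n+1$, call a point *exposed* if it lies on the boundary of an open disc of radius $r/2$ that contains no sample point. If $X_{n+1}\notin C_r(\aleph_n)$, then $X_{n+1}$ is exposed. By exchangeability, as in Efron (1965), the left side of (7) is at most the mean number of exposed points divided by $n+1$.

Tile the plane by squares of side $r/10$. Outside an event of probability at most $Cr^{-2}e^{-cnr^2}$, every square with at least half of its area in $S$ contains a sample point. The disc of an exposed point lies in $B(S,r)$ and contains an empty square. At most $C(V(r)-V(0))/r^2\le C/r$ squares inside $B(S,r)$ have half of their area outside $S$. So, outside the exceptional event, all exposed points lie in a fixed family of at most $C/r$ squares.

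Fix such a square, and place the origin in it. Consider its exposed points whose discs have centres in a direction within $\pi/4$ of the upward vertical. Over the side of the square, the lower arc of each such disc is a graph with second derivative at most $C_0/r$. All sample points of the square lie on or below it. The area-preserving map
$$(x,y)\mapsto(x,\ y-C_0x^2/r)$$
makes these arcs strictly concave. It therefore puts the points considered in convex position, inside a rectangle of area $Cr^2$.

By Valtr (1995), $k$ uniform points in a rectangle are in convex position with probability $\binom{2k-2}{k-1}^2/k!^2\le(C/k^2)^k$. As the density is at most $b$, the probability of finding $k$ such points is at most
$$\binom{n+1}k(Cr^2)^k(C/k^2)^k\le(Cnr^2/k^3)^k.$$
So their mean number is at most $C(nr^2)^{1/3}$. Summing over four directions and $C/r$ squares gives (7).

*Lower bound.* Take a large fixed square, and divide a unit segment of one side into $M$ cells. In either the left or the right half of each cell, cut an isosceles triangular notch with half-base $a=1/(4M)$ and base angle $\beta$.

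Each notch lowers the volume function by a function $g(r)$, independently of the other notches. Here $2a-g'(r)$ is the length of the parallel curve above the notch. This length equals $2(r\beta+a/\cos\beta-r\tan\beta)$ for $r\le a/\sin\beta$, and $2r\arcsin(a/r)$ for larger $r$. Hence
$$g''=2(\tan\varphi-\varphi),\qquad\text{where }\sin\varphi=\min(\sin\beta,a/r).$$
In particular, $g''$ is Lipschitz and $|g''|+r|g'''|\le C\beta^3$.

Take $\beta=cM^{-1/3}$ with $c$ small. By Lemma 2, we can remove the cavity $\Omega(1,12,-Mg''/12)$ from the interior of the square. All the $2^M$ resulting sets then have polynomial reach at least $1$. Moving one notch changes the set by an area of order $M^{-7/3}$. For $M=\lceil Cn^{3/7}\rceil$, Assouad's lemma (Tsybakov, 2009, Chapter 2) gives a risk of at least $cM\cdot M^{-7/3}\ge cn^{-4/7}$. ∎

## 7. Some conclusions

In the plane, polynomial volume is a real restriction on shape. It has an exact geometric description, and it speeds up the estimation of the set. From dimension three on, distant parts of a set can compensate each other in an almost arbitrary way. In every dimension, the polynomial fit is minimax optimal for the boundary measure, so faster rates require further assumptions.

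Some cases remain open. For $d=2$ we have not determined the minimax rates for $\theta_0$ and $\theta_2$. For $d\ge3$, Theorem 3(c) identifies only the best exponent for $\theta_0$ valid for all values of the class constants, and it uses non-uniform densities. Finally, Corollary 1(b) does not cover box dimension exactly $d-1$.

## Appendix A. Proofs of Lemmas 1 to 5

*Proof of Lemma 1.* Each scaled cavity lies in a ball of radius $As_k$. At scale $s_k$, the concentric balls of double radius can be placed disjointly in a slab with a fixed base and thickness $Cs_k$. Stack these slabs inside a cube $Q$. For a point in a cavity, the distance to $T$ equals the distance to the complement of that cavity. This gives the formula for $V_T$.

Let $x\in T$ and $t\le1$. If one of the balls has radius at least $t/4$ and meets $B(x,t/8)$, then its double contains $B(x,t/8)$, and (3) follows from the definition of a cavity. Otherwise, every ball meeting $B(x,t/8)$ has its double inside $B(x,t)$. The shell between such a ball and its double lies in $T$ and has larger volume than the ball. Hence $\mu(Q\cap B(x,t/8))\le2\mu(T\cap B(x,t))$. ∎

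The next proofs use two constructions.

*Revolution.* Let $U\subset B(0,\lambda/2)\subset\mathbb R^m$ be a cavity that is symmetric in the last coordinate. Then
$$\{(x,y)\in\mathbb R^{m-1}\times\mathbb R^2:(x,|y|-\lambda)\in U\}$$
is a cavity in $\mathbb R^{m+1}$, again symmetric, with constant controlled by $\lambda$ and that of $U$. Distances to its complement can be computed in a meridian half-plane. By Pappus' theorem, its inner volume function is $2\pi\lambda g_U$.

*Lenses.* Let $\rho:[0,\infty)\to[0,1]$ be $\frac12$-Lipschitz, piecewise $C^{1,1}$ and compactly supported. Write $\rho(x)=\rho(|x|)$ for $x\in\mathbb R^{m-1}$, and assume that $|x|^2-\rho(x)^2$ is convex. The *lens* $U\subset\mathbb R^m$ is the union of the open balls with centres $(x,0)$ and radii $\rho(x)$.

If $\rho(x)>0$ and $p$ is a supergradient of $\rho$ at $x$, convexity gives
$$\rho(y)^2\le\rho(x)^2+2\rho(x)\langle p,y-x\rangle+|y-x|^2\quad\text{for all }y.$$
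This says that the points $(x,0)+\rho(x)(-p,\pm\sqrt{1-|p|^2})$ are not in $U$. The segments joining them to $(x,0)$ are thus shortest segments to $U^c$, and they have disjoint relative interiors. Every $\xi\in U$ with $\xi_m\ne0$ lies on one of them: take $x$ maximizing $\rho(x)-|\xi-(x,0)|$. In particular, this maximum equals $d_{U^c}(\xi)$.

Write $\rho'(u)=\sin\vartheta(u)$ and $\sigma=2(m-1)\omega_{m-1}$. The area formula along these segments gives
$$g_U(r)=\sigma\int\!\!\int_0^{(\rho(u)-r)_+}(u-t\sin\vartheta)^{m-2}\,(\cos\vartheta\,du-t\,d\vartheta)\,dt.\tag{8}$$
The outer integral runs along the graph of $\vartheta$, starting at $(u,\vartheta)=(0,0)$ and with its jumps filled in. Both factors of the Jacobian are non-negative, by convexity.

Finally, $U=\{(\xi',\xi_m):|\xi_m|<H(\xi')\}$, where $H(\xi')^2=\max_x(\rho(x)^2-|x-\xi'|^2)$. At a maximizer, $|x-\xi'|\le\rho(x)/2$, so $|\nabla H|\le1/\sqrt3$. Thus $U$ is a cavity, with constant depending only on $m$ and the size of the support of $\rho$.

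*Proof of Lemma 2.* Define $\beta(r)\in(0,\pi/6)$ by $\beta+\cot\beta=3(1+e(r))$. Let $\rho(0)=z$ and $\rho'=-\sin\beta(\rho)$ until $\rho$ vanishes. For small $\varepsilon_0$,
$$\tfrac12(\rho^2)''=\sin^2\beta+\rho\,\beta'\sin\beta\cos\beta\le1.$$
The corner of $\rho(|x|)$ at $0$ is concave, so the convexity condition holds. For $m=2$, formula (8) gives a $C^1$ function with $g''=4(\beta+\cot\beta)=12(1+e)$ on $(0,z)$.

The inverse of $\rho$ is $r\mapsto\int_r^z dt/\sin\beta(t)$. So replacing $e$ by $0$ changes $\rho$, and hence $d_{U^c}$, by at most $C\sup|e|$. Since $g$ is Lipschitz, this bounds the symmetric difference. For $d\ge3$, revolve $d-2$ times, and choose the last radius to obtain the factor $L$. ∎

*Proof of Lemma 3.* Here $C$ and the terms $o(J)$ depend only on $d$ and $A$. Let $Z'$ consist of $Z$ and the midpoints of its consecutive points. Put $c_0=1/(4A^2)$ and
$$v=w-c_0\sum_{y\in Z'}\mathbf 1_{(0,y)},\qquad\text{so that}\quad1/(2A)\le v\le A.$$

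Fix a component $(a,b)$ of $[0,1]\setminus Z'$, and let $z$ be its endpoint in $Z$. On it, $|v'(r)|\le A/|r-z|$. Define $u(r)\ge0$ on $[a,b]$ by
$$2\omega_{d-1}u(r)^{d-1}=J\Big|\int_z^rv\Big|,\qquad\text{so that}\quad\sigma u^{d-2}|u'|=Jv.$$
Let $\rho:[0,u_1]\to[a,b]$ be the inverse function. Extend it beyond $u_1$ with slope $-1/2$ until it vanishes. From $u^{d-1}\asymp J|r-z|$ we obtain, on $(0,u_1)$,
$$u_1\le CJ^{1/(d-1)},\qquad|\rho'|\asymp\frac{u^{d-2}}J,\qquad|\rho''|\le C\frac{u^{d-3}}J+C\frac{u^{2d-4}}{J^2|r-z|}\le C\frac{u^{d-3}}J.\tag{9}$$
As $d\ge3$, we have $\rho'(0)=0$, and $\rho'$ and $\rho''$ tend uniformly to $0$ on $(0,u_1)$ as $J\to\infty$. The corner at $u_1$ is concave. So $\rho$ defines a lens in $\mathbb R^d$ for large $J$.

In (8), consider first the part with $u\ge u_1$, including the jump at $u_1$. It is a polynomial in $(\rho(u_1)-r)_+$ with no constant or linear term. Its coefficients are $O((1+u_1)^{d-2})=o(J)$.

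The part with $u<u_1$ is $C^1$. With $\Phi(u,t)=(u-t\sin\vartheta)^{d-2}(\cos\vartheta-t\vartheta')$, its second derivative is
$$Jv(r)\cos\vartheta(u(r))\,\mathbf 1_{(a,b)}(r)+\sigma\int_{\{u<u_1,\ \rho(u)>r\}}\partial_t\Phi(u,\rho(u)-r)\,du.$$
By (9), $Jv(1-\cos\vartheta)=o(J)$, and its derivative in $r$ is bounded by
$$CJ(|v'|\vartheta^2+|\vartheta'|)\le Cu^{d-3}=o(J).$$
For $0\le t\le1$ we have $|\partial_t\Phi|+|\partial_t^2\Phi|\le C(1+u_1)^{d-2}(|\vartheta|+|\vartheta'|)$, whose integral over $[0,u_1]$ is $o(J)$. Differentiating the integral in $r$ also produces the boundary term $|\partial_t\Phi(u,0)\,u'|\le Cu^{d-3}=o(J)$.

Add one such lens for each component $(a,b)$. The sum of their functions $g''$ is $Jv+e$, where $|e|+|e'|=o(J)$ outside $Z'$. Write
$$e=\sum_{y\in Z',\,y>0}e_y\mathbf 1_{(0,y)},$$
with $e_y$ Lipschitz on $[0,y]$ and $|e_y|+|e_y'|=o(J)$. To do so, go from right to left: let $e_y$ equal what is left of $e$ on the component ending at $y$, and extend it by a constant to the left. Adding the cavities $\Omega(y,c_0J,-e_y/(c_0J))$ of Lemma 2 makes the sum equal to $Jw$. ∎

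*Proof of Lemma 4.* By revolution it suffices to treat $d=3$. Let $M\ge8$ be an integer and $a=1/M$. Divide $(0,M)^3$ into unit cubes $Q_p$ with centres $p$, and put $W=(0,M)^3\setminus\bigcup_pB(p,a)$. Then $g=g_W$ vanishes for $r\ge\sqrt3/2$, and for $r<1$
$$g(r)=(M-2r)^3-\sum_p\mu\big(B(p,r+a)\cap Q_p\cap(r,M-r)^3\big).$$
The volume of the intersection of the unit ball with a box is a $C^{1,1}$ function of the positions of the faces. Indeed, its partial derivatives are, up to sign, the areas of the faces inside the ball, and these are Lipschitz. Thus $g'$ is Lipschitz. For $r\le1/8$,
$$g(r)=(M-2r)^3-M^3\omega_3(r+a)^3.$$
By (P), $g$ is a profile. Also $g''$ is bounded and piecewise monotone.

Put $G(t)=g(t)-g(0)-g'(0)t$. Two integrations by parts give
$$\int_0^1t^{-\gamma}g''(t)\,dt=\gamma(1+\gamma)\int_0^\infty t^{-2-\gamma}G(t)\,dt.$$
For $t\le1/8$ we have $G(t)\le12Mt^2-\omega_3M^3t^3$. For all $t$ we have $G(t)\le|g'(0)|t\le CM^2t$. So the integral is at most $CM^2-cM^3$, which is negative for large $M$. ∎

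*Proof of Lemma 5.* The cavities lie between a conical floor and a steeper conical roof. We round the tip of the floor, and use the shape of the roof to control the effect. Take coordinates $(x,y)\in\mathbb R^{d-1}\times\mathbb R$, and put $u=|x|$ and $\sigma_1=(d-1)\omega_{d-1}$.

*The floor.* Let
$$\Gamma(u,t)=\begin{cases}\sqrt{t^2-u^2},&u\le3t/5,\\(5t-3u)/4,&u\ge3t/5,\end{cases}\qquad F_\eta(u,r)=\Gamma(u,r+\eta)-\frac{5\eta}4.$$
The set $\{y\le F_\eta(u,0)\}$ is the cone $\{y\le-3u/4\}$ with its tip rounded, which removes a volume $O(\eta^d)$. Its $r$-parallel set is $\{y\le F_\eta(u,r)\}$. For $u<3r/5$,
$$k(u,r):=-\partial_\eta F_\eta(u,r)\big|_{\eta=0}=\frac54-\frac r{\sqrt{r^2-u^2}}>0.$$

*The straight roof.* Let $H_0(u)=(8-4u)/3$. Its unit normal in the meridian plane is $\nu_0=(4/5,3/5)$. Its inner parallel at distance $r$ is $H_0(u,r)=(8-4u-5r)/3$. For $r\le1$ this crosses $F_0(\cdot,r)$ at one point $u_0(r)$. We have $u_0(r)=32/7-5r$ for $r\le40/49$. For $40/49\le r\le1$ the crossing lies on the spherical part, $u_0'\le-2$, and $u_0(1)=0$. So the abscissa $\xi(r)=u_0(r)+4r/5$ of the corresponding foot on the roof satisfies $\xi'\le-6/5$.

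*The deformed roof.* Let $\varphi$ be smooth, supported in $I$ and small in $C^2$. For $r\in[0.83,0.97]$, define $u_\varphi(r)$ near $u_0(r)$ by
$$\sigma_1\int_{u_0(r)}^{u_\varphi(r)}k(u,r)u^{d-2}\,du=\varphi(r).\tag{10}$$
Put $z(r)=(u_\varphi,\sqrt{r^2-u_\varphi^2})$. When $\varphi=0$ we have $\langle z',\nu_0\rangle=-1$ and $|z'|\ge2$. So, in general, there is a unique unit vector $\nu(r)$ near $\nu_0$ with $\langle z',\nu\rangle=-1$, and it is smooth in $r$.

The curve $z(r)+r\nu(r)$ has its tangent orthogonal to $\nu(r)$. When $\varphi=0$ it runs along the straight roof with abscissa $\xi(r)$. It therefore defines a smooth function $H_\varphi$ that is $C^2$-close to $H_0$ and equal to $H_0$ outside $\xi(I)$. The inner parallel of this roof is
$$H_\varphi(u,r)=\min_{0\le v\le1}\big\{H_\varphi(u+rv)-r\sqrt{1-v^2}\big\}.$$
For $r\le1$ the minimizer is the unique, non-degenerate solution of $H_\varphi'(u+rv)+v/\sqrt{1-v^2}=0$. Thus $H_\varphi(u,r)$ is smooth, and it equals $H_0(u,r)$ unless $u+4r/5\in\xi(I)$. Its slope in $u$ is close to $-4/3$, so it crosses the floor at most once, transversally. By construction it crosses $F_0(\cdot,r)$ at $u_\varphi(r)$.

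*The volume functions.* The set $U_{\varphi,\eta}=\{F_\eta(u,0)<y<H_\varphi(u)\}$ lies between two Lipschitz graphs, so it is a cavity with a uniform constant. For $r\le1$, its inner volume function is
$$g_{\varphi,\eta}(r)=\sigma_1\int_0^\infty\big(H_\varphi(u,r)-F_\eta(u,r)\big)_+u^{d-2}\,du.$$
The function $g_{0,0}$ is $C^1$, is smooth on $[0,40/49]$ and on $[40/49,1]$, and vanishes afterwards. By homogeneity,
$$g_{0,\eta}(r)=\lambda^dg_{0,0}\big((r+\eta)/\lambda\big),\qquad\lambda=1+35\eta/32.$$
So the functions $g_{0,\eta}$ are profiles with a uniform constant. We study $\Delta_{\varphi,\eta}=g_{\varphi,\eta}-g_{0,\eta}$ on three overlapping ranges.

- For $r\le0.85$, the two parallel roofs differ only to the left of their crossings with the floor. So $\Delta_{\varphi,\eta}=\sigma_1\int(H_\varphi-H_0)(u,r)\,u^{d-2}du$, which is smooth and independent of $\eta$.
- For $0.83\le r\le0.97$, let $a$ and $b$ be the crossings of $F_\eta(\cdot,r)$ with $H_0(\cdot,r)$ and $H_\varphi(\cdot,r)$. Both lie on the spherical part of the floor, and
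$$\Delta_{\varphi,\eta}=\sigma_1\int_0^a(H_\varphi-H_0)u^{d-2}du+\sigma_1\int_a^b(H_\varphi-F_\eta)u^{d-2}du.$$
- For $r=0.95+C\eta$, the parallel roofs differ only to the right of the crossings. The inner parallel sets of the two cavities then coincide at this $r$, and hence at all larger $r$. So $\Delta_{\varphi,\eta}=0$ there.

By the implicit function theorem, $\Delta_{\varphi,\eta}(r)$ is jointly smooth in $r$, $\eta$ and any finite number of parameters on which $\varphi$ depends smoothly. Put
$$\Theta(\varphi,\eta)=(\Delta_{\varphi,\eta}-\Delta_{\varphi,0})/\eta.$$
This function is smooth in the same sense and vanishes outside $[0.85,0.95+C\eta]$. Differentiating the formula for the second range and using (10) gives $\Theta(\varphi,0)=\varphi$.

*Successive corrections.* We claim that for each $l\ge1$ there is a polynomial $\varphi_\eta$ in $\eta$, with smooth coefficients supported in $I$ and constant term $\psi$, such that $\Theta(\varphi_\eta,\eta)=\psi+O(\eta^l)$. For $l=1$ take $\varphi_\eta=\psi$. Given the claim for $l$, Taylor's formula gives
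$$\Theta(\varphi_\eta,\eta)=\psi+\eta^l\psi_l+O(\eta^{l+1}),$$
where $\psi_l$ is smooth and supported in $I$. The derivative of $\Theta(\varphi_\eta+t\psi_l,\eta)$ in $t$ is $\psi_l+O(\eta)$. So $\varphi_\eta-\eta^l\psi_l$ satisfies the claim for $l+1$. By joint smoothness, the error bounds also hold for derivatives in $r$.

Take $l=\ell$, and put $U_1=U_{\varphi_\eta,\eta}$, $U_0=U_{\varphi_\eta,0}$, $U_1'=U_{0,\eta}$ and $U_0'=U_{0,0}$. The alternating sum in the statement is $\eta\,\Theta(\varphi_\eta,\eta)$. The functions $\Delta$ are bounded in $C^3$, so all four inner volume functions are profiles with a uniform constant. ∎

## References

Aaron, C., Cholaquidis, A. and Fraiman, R. (2022). Estimation of surface area. *Electron. J. Stat.* 16.

Berrendero, J. R., Cholaquidis, A., Cuevas, A. and Fraiman, R. (2014). A geometrically motivated parametric model in manifold estimation. *Statistics* 48.

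Cholaquidis, A. (2026). Conic reach and polynomial parallel volume in the plane. arXiv:2607.24487.

Cholaquidis, A., Cuevas, A. and Moreno, L. (2023). On the notion of polynomial reach: a statistical application. arXiv:2307.00373.

Comte, G., Lion, J.-M. and Rolin, J.-P. (2000). Nature log-analytique du volume des sous-analytiques. *Illinois J. Math.* 44.

Crouzet, J.-F. and Czarnecki, M.-O. (2009). Volume of tubes, non polynomial behavior. arXiv:0902.0235.

Cuevas, A. and Pateiro-López, B. (2018). Polynomial volume estimation and its applications. *J. Statist. Plann. Inference* 196.

van den Dries, L. and Miller, C. (1996). Geometric categories and o-minimal structures. *Duke Math. J.* 84.

Efron, B. (1965). The convex hull of a random set of points. *Biometrika* 52.

Federer, H. (1959). Curvature measures. *Trans. Amer. Math. Soc.* 93.

Fu, J. H. G. (1985). Tubular neighborhoods in Euclidean spaces. *Duke Math. J.* 52.

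Grove, K. (1993). Critical point theory for distance functions. *Proc. Sympos. Pure Math.* 54, Part 3.

Heveling, M., Hug, D. and Last, G. (2004). Does polynomial parallel volume imply convexity? *Math. Ann.* 328.

Lapidus, M. L. and van Frankenhuijsen, M. (2006). *Fractal Geometry, Complex Dimensions and Zeta Functions.* Springer.

Leonardi, G. P., Neumayer, R. and Saracco, G. (2017). The Cheeger constant of a Jordan domain without necks. *Calc. Var. Partial Differential Equations* 56.

Mammen, E. and Tsybakov, A. B. (1995). Asymptotical minimax recovery of sets with smooth boundaries. *Ann. Statist.* 23.

Pateiro-López, B. and Rodríguez-Casal, A. (2013). Recovering the shape of a point cloud in the plane. *TEST* 22.

Rataj, J. and Winter, S. (2023). On volume and surface area of parallel sets. II. arXiv:2301.07429.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.

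Valtr, P. (1995). Probability that $n$ random points are in convex position. *Discrete Comput. Geom.* 13.

Wu, Y. and Yang, P. (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann. Statist.* 47.

Yomdin, Y. and Comte, G. (2004). *Tame Geometry with Application in Smooth Analysis.* Lecture Notes in Math. 1834, Springer.
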